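# Spanning Linkages and Hamilton Cycles in Transportation Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $m\times n$ *transportation polytope* is the set of nonnegative $m\times n$ matrices with given row and column sums. De Loera, Kim, Onn and Santos conjectured that the graph of every non-degenerate transportation polytope with $mn>4$ has a Hamilton cycle. We prove this for all but finitely many sizes with $m,n\ge3$, and for all margins, as a special case of a stronger theorem. There is an absolute constant $\varepsilon>0$ such that, if $m,n\ge3$ and $d=(m-1)(n-1)$, then any $k\le\varepsilon d$ disjoint pairs of vertices can be joined by disjoint paths which together cover every vertex. In particular, in large dimension the graph remains Hamilton-connected after deleting linearly many vertices. The linear order in $d$ is best possible, and the stronger statement is false for $m=2$.

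**Contents**

1. Introduction
2. Background on transportation polytopes
3. Background on linkages, matroids, and concentration
4. The main results
5. Proof of Theorem 4.1

## 1 Introduction

An $m\times n$ *transportation polytope* $P$ consists of the nonnegative real $m\times n$ matrices with prescribed positive row and column sums. It has dimension $d=(m-1)(n-1)$. It is *non-degenerate* if every vertex has exactly $m+n-1$ nonzero entries, as happens for generic margins. The vertices are then spanning trees of $K_{m,n}$, and the edges of the graph $\Gamma$ of $P$ are the pivots of the simplex method. A Hamilton cycle of $\Gamma$ lists all basic feasible solutions, each once, using one pivot per step.

On the basis of a computer catalogue, De Loera, Kim, Onn and Santos [9, Conjecture 2.8] proposed the following; see also [14, Conjecture 3.0.7].

**Conjecture 1.1.** Every non-degenerate $m\times n$ transportation polytope with $mn>4$ has a Hamiltonian graph.

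For $d\ge4$ this is a case of the higher-dimensional form of Barnette's conjecture on simple polytopes [17, Conjecture 1.11]. Distances in $\Gamma$ are well understood [6, 8], but less is known about long cycles. The closest results we know are these.

(i) The Birkhoff polytope is Hamiltonian by Balinski–Russakoff [4], as are all $0/1$-polytopes of dimension at least two by Naddef–Pulleyblank [16]. These results apply only to special margins.

(ii) The graph $\Gamma$ is $d$-connected, and each neighbourhood is a union of at most $m+n-1$ cliques. So $\Gamma$ has toughness at least $d/(m+n-1)$. The recently announced proof of Chvátal's toughness conjecture [20] therefore gives Conjecture 1.1 when *both* $m$ and $n$ are large.

(iii) For fixed $m$ the toughness can stay bounded. A product of $(m-1)$-simplices is a transportation polytope of toughness at most $m-1$. For $m=3$ this is below $9/4$, so no general toughness criterion applies, by Bauer–Broersma–Veldman [5].

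Our main result, Theorem 4.1, says that for $m,n\ge3$ the vertex set of $\Gamma$ can be partitioned into up to $\varepsilon d$ paths with arbitrarily prescribed ends. This gives Conjecture 1.1 as soon as $m,n\ge3$ and *one* of $m,n$ is large. It also gives Hamilton-connectedness after vertex deletions, and Hamilton cycles through vertices in a prescribed order. The proof runs as follows.

(a) Since $m,n\ge3$, a fixed proportion of the edges at each vertex lie in triangles. We set aside a random set $R_0$ of vertices, each with a private edge into which it can be inserted at the end.

(b) Inside $R_0$ we choose disjoint faces of large constant dimension, called *hubs*. Paths arriving at a hub can be paired up there in any way.

(c) We cover the vertices outside $R_0$ by paths running between hubs.

(d) We prove that a random subset $R\subset R_0$ cannot be cut into $p$ large pieces by deleting $O(p)$ vertices. This is the main geometric step. A parity argument on $2$-faces shows that a small cut contains a large family of nearly identical edges, and the transportation equations determine the structure of such a family.

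(e) By (d), there are two disjoint spanning trees of short paths on the hubs. These complete the paths in (c) to an Euler tour, which we turn into a spanning cycle.

Several of the tools are borrowed. Absorption in (a) goes back to Erdős–Gyárfás–Pyber [10] and Rödl–Ruciński–Szemerédi [18]. Building paths from matchings between random layers in (c) is as in Ferber–Fox–Jain [11], and the use of two spanning trees in (e) is due to Jaeger [13]. We select the trees by a result of Aharoni–Berger type [1], proved by Haxell's method [12].

The main results are stated in Section 4 and proved in Section 5. We do not prove all of Conjecture 1.1. The $2\times n$ case is outside our theorem, and finitely many sizes with $m,n\ge3$ remain. Our constant $\varepsilon$ is far too small for these to be checked by computer.

## 2 Background on transportation polytopes

We refer to [8] for the basic theory. Throughout, $P$ is a non-degenerate $m\times n$ transportation polytope, and $\Gamma$ is its graph, with vertex set $V$.

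### 2.1 Faces and their supports

**Definition 2.1.** We call rows *sources*, columns *sinks*, and matrix positions *arcs* of $K_{m,n}$. The words *vertex* and *edge* refer to $\Gamma$. The *demand* $\delta_l$ of a sink $l$ is its column sum. We identify each nonempty face $\Psi$ of $P$ with the set of arcs on which its relative interior points are positive, and write $\Psi+f$ and $\Psi-g$ for adding and removing arcs.

The support of any point of $P$ contains that of a vertex, so it is a connected spanning subgraph of $K_{m,n}$. Hence $\dim\Psi=|\Psi|-(m+n-1)$. An arc $f\notin\Psi$ closes a cycle with $\Psi$, around which we may push a small flow. So *every set of arcs containing a face is a face*. In particular $\Gamma$ is $d$-regular. For a vertex $v$ and an arc $f\notin v$, write $v^f$ for the other end of the edge $v+f$.

For $f\notin\Psi$, write $\Psi[f]$ for the set of vertices of $\Psi+f$ which contain $f$. Set $M_j=3^{j^2}$.

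**Proposition 2.2.** *Let $\Psi$ be a face of dimension $j$.*

(a) *$\Psi$ has at most $M_j$ vertices.*

(b) *The $d-j$ sets $\Psi[f]$ are pairwise disjoint. Each induces a connected subgraph of $\Gamma$, and contains a neighbour of every vertex of $\Psi$.*

*Proof.* Choose a spanning tree in $\Psi$, and use the entries on the other $j$ arcs as coordinates. Every entry is an affine function of these, with linear part in $\{0,\pm1\}^j$. So $\Psi$ has at most $3^j$ facets. Each vertex is the intersection of $j$ facets, giving (a).

For (b), a member of $\Psi[f]$ contains $f$ and no other arc outside $\Psi$, which gives disjointness. Each member is joined, by a path on which $x_f$ increases, to the face of $\Psi+f$ maximizing $x_f$. That face has a connected graph. Finally $v^f\in\Psi[f]$ for each vertex $v$ of $\Psi$. ∎

**Remark 2.3.** In [9], non-degenerate means simple of dimension $d$. This gives the same graphs. Given such a polytope, choose one inequality $x_f\ge0$ for each facet, relax all the others, and translate. The result is a transportation polytope in which exactly $d$ inequalities are tight at each vertex.

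### 2.2 Pivot cliques and free edges

**Definition 2.4.** Let $v$ be a vertex and $g\in v$. The vertices containing the forest $v-g$ are pairwise adjacent. If there are at least two, we call them a *pivot clique*. Each edge lies in exactly one pivot clique, and each vertex lies in at most $m+n-1$.

A pivot clique and its edges are *free* if $v-g$ has an isolated sink, and *core* otherwise. A free clique has at most $m$ vertices. A free edge $e$ has a sink $l$ with exactly two arcs $h,h'$ in $e$, such that the ends of $e$ are $e-h$ and $e-h'$. We say that $e$ *moves* $l$. Along $e$ the entry $x_h$ runs from $0$ to $\delta_l$.

In a spanning tree $\sum_l(\deg l-1)=m-1$, summed over sinks. So at most $2m-2$ of its arcs meet sinks which are not leaves. Hence *each vertex lies in fewer than $2m$ core cliques*.

The next proposition is what we need from the transportation equations in step (d).

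**Proposition 2.5.** *Let $W$ be a set of $m+n-1$ arcs which is not a vertex. Let $F$ be a set of more than $2m$ arcs $f\notin W$ such that $W+f$ is a free edge. Then for all but at most $m$ arcs $f\in F$, each end of $W+f$ lies on at most $d-|F|+m+1$ free edges.*

*Proof.* As $W$ is not a vertex, both arcs at the sink moved by $W+f$ lie in $W$. We claim that all but at most $m$ of these edges move the same sink.

Suppose first that $W$ contains a cycle $C$. Then $C$ is the only cycle of each $W+f$, and only the entries on $C$ vary along this edge. Let $l_0$ have least demand among the moved sinks. It has exactly two arcs in $W$, both on $C$. Take $f\in F$ not incident to $l_0$, and let $W+f$ move $l$. Along $W+f$ the two entries at $l_0$ are nonnegative with sum $\delta_{l_0}$, and each varies by $\delta_l\ge\delta_{l_0}$. So one of them vanishes at each end. Only one entry of $W+f$ vanishes at an end, so $l=l_0$.

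Otherwise $W$ is a spanning tree. Let $y$ be the unique matrix supported in $W$ with the given margins. It has a negative entry, as $W$ is not a vertex. The points of $W+f$ have the form $y+t\chi$ with $t\ge0$, where $\chi$ is the signed cycle of $W+f$ with $\chi_f=1$. We must have $\chi=1$ wherever $y<0$. So the least feasible $t$ is $-\min y$, and the entry vanishing there is the one at which $y$ is least. This arc, and hence the moved sink, is independent of $f$. This proves the claim.

Let $h$ be either arc of $W$ at the common moved sink. The corresponding vertices $W+f-h$ lie in one pivot clique, of size at least $|F|-m>m$. This clique is core, so each of them lies on at least $|F|-m-1$ core edges. ∎

## 3 Background on linkages, matroids, and concentration

### 3.1 Linkages

A graph is *$k$-linked* if it has at least $2k$ vertices and any $k$ disjoint pairs of vertices can be joined by vertex-disjoint paths. Part (a) below is due to Balinski [3], and (b) to Thomas–Wollan [19].

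**Theorem 3.1.** (a) *The graph of a $j$-dimensional polytope is $j$-connected.*

(b) *Every $10k$-connected graph is $k$-linked.*

### 3.2 Bases with disjoint elements

The next result is of the kind proved topologically in [1]. We give a direct proof by the alternating tree method of [12].

**Proposition 3.2.** *Suppose each element $x$ of a finite matroid is assigned a nonempty set $V(x)$ of size at most $4$. Suppose that for each set $F$ of elements with corank $h\ge1$, and each set $S$ with $|S|\le8h$, there is $x\notin\operatorname{span}F$ with $V(x)\cap S=\varnothing$. Then there is a basis whose sets $V(x)$ are pairwise disjoint.*

*Proof.* Call an independent set *good* if its sets $V(x)$ are pairwise disjoint. Suppose the good sets of maximum size are not bases. For such a set $I$ and elements $x_1,\dots,x_j$, with $j\ge0$, write
$$Y_a=\{y\in I:V(y)\cap V(x_a)\ne\varnothing\},\qquad Y_{<a}=Y_1\cup\dots\cup Y_{a-1}.$$
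Call $x_1,\dots,x_j$ a *chain* for $I$ if for every $a$:

- $x_a\notin\operatorname{span}(I\setminus Y_{<a})$;
- $V(x_a)$ is disjoint from $V(x_b)$ for $b<a$, and from $V(y)$ for $y\in Y_{<a}$;
- $Y_a\ne\varnothing$ if $a<j$.

The $Y_a$ are then disjoint, so $j\le|I|+1$. Choose $I$ and a chain making $(|Y_1|,\dots,|Y_j|,\infty)$ lexicographically least.

Suppose $j=0$ or $Y_j\ne\varnothing$, and put $Y=Y_{<j+1}$. Then $I\setminus Y$ has corank $h>|Y|\ge j$. The sets of the $x_a$ and of the elements of $Y$ cover at most $4(j+|Y|)\le8h$ points. So the hypothesis extends the chain, contradicting minimality.

Thus $j\ge1$ and $Y_j=\varnothing$. By maximality of $|I|$, the set $I+x_j$ contains a circuit $C$, and $C$ meets $Y_{<j}$ by the first condition. Take the least $i$ with $C\cap Y_i\neq\varnothing$, and choose $y\in C\cap Y_i$. Then $I'=I+x_j-y$ is good. For $a\le i$ the sets $I\setminus Y_{<a}$ and $I'\setminus Y_{<a}$ have the same span, since $C$ avoids $Y_{<a}$. So $x_1,\dots,x_i$ is a chain for $I'$, with sets $Y_1,\dots,Y_{i-1},Y_i-y$. This again contradicts minimality. ∎

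### 3.3 Local random systems

**Definition 3.3.** An *$M$-local system* on $\Gamma$ is a finite family of *pieces* $U$, with independent finitely valued random variables $\xi_U$. Each piece has a set $V(U)$ of at most $M$ vertices, inducing a connected subgraph. We call $U$ *active* if $\xi_U\ne0$, and write $p_U$ for the probability of this. We require $\sum_{U:\,v\in V(U)}p_U\le2$ for every vertex $v$.

For $B\subseteq V$, set $B^{(0)}=B$, and let $B^{(j+1)}$ be the union of $B^{(j)}$ and the active pieces meeting it. An event is *local at $B$* if its occurrence is unaffected by altering the variables of pieces which do not meet $B^{(2)}$.

A *test at $z\in V$* is a sum $\Sigma=\sum_{i=1}^N1_{E_i}$ with $N\le d$, where $E_i$ is local at $B_i$. Here the $B_i$ are disjoint nonempty sets of at most $M$ vertices, lying within distance $M$ of $z$.

We use two standard facts. The first is the moment inequality of Boucheron–Bousquet–Lugosi–Massart [7, Theorem 2]. Let $\Sigma^U$ be obtained from $\Sigma$ by resampling $\xi_U$, and put $\Delta=\sum_U\mathbb E[(\Sigma-\Sigma^U)^2\mid\xi]$. Then for $r\ge1$ there is a constant $C_r$ with
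$$\|\Sigma-\mathbb E\Sigma\|_{2r}\le C_r\|\Delta\|_r^{1/2}.\tag{3.1}$$

The second is the local lemma [2, Chapter 5]. Suppose each of finitely many events has probability at most $p$, and is mutually independent of all but $D$ of the others. If $\mathrm e\,p(D+1)\le1$, then with positive probability none occurs.

**Proposition 3.4.** *Fix $M$, and let $d$ be sufficiently large. Given an $M$-local system and at most $d^4$ tests at each vertex, there is an outcome in which every test is within $d^{2/3}$ of its mean.*

*Proof.* Below, $C$ denotes constants depending only on $M$ and $r$. Suppose some variables have been revealed, and all revealed active pieces lie in a nonempty set $B$. The number of unrevealed active pieces meeting $B$ is a sum of independent indicators with mean at most $2|B|$. So its conditional $L^r$-norm is at most $C|B|$. Revealing these pieces and repeating gives, conditionally,
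$$\big\|\,|B^{(j)}|\,\big\|_r\le C|B|\qquad(j\le3).\tag{3.2}$$

Fix a test. Let $I(U)$ be the set of $i$ such that $U$ meets $B_i^{(2)}$. Equivalently, $B_i$ meets $V(U)^{(2)}$, so $|I(U)|\le|V(U)^{(2)}|$. Resampling $\xi_U$ changes $\Sigma$ by at most $|I(U)|$, and has no effect if $U$ is inactive before and after. Hence $\Delta\le\sum_i\Delta_i$, where
$$\Delta_i=\sum_{U\text{ meeting }B_i^{(2)}}\big(1_{U\text{ active}}+p_U\big)\,|V(U)^{(2)}|.$$

Condition on the variables of the pieces meeting $B_i^{(2)}$. This determines the coefficients in $\Delta_i$. Their sum is at most $2|B_i^{(2)}|$ plus the number of revealed active pieces. By (3.2) for $V(U)\cup B_i^{(3)}$, each $|V(U)^{(2)}|$ has conditional $L^r$-norm at most $C|B_i^{(3)}|$. All these quantities have bounded moments of every order, by the first paragraph. So the Minkowski and Cauchy–Schwarz inequalities give $\|\Delta_i\|_r\le C$, and $\|\Delta\|_r\le Cd$. By (3.1) and Markov's inequality,
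$$\mathbb P\big(|\Sigma-\mathbb E\Sigma|>d^{2/3}\big)\le Cd^{-r/3}.$$

A test at $z$ involves only pieces within distance $4M$ of $z$. It therefore shares variables with at most $d^{8M+5}$ other tests. Take $r=3(8M+6)$ and apply the local lemma. ∎

## 4 The main results

### 4.1 Spanning linkages

The following theorem is proved in Section 5.

**Theorem 4.1.** *There is an absolute constant $\varepsilon\in(0,\frac12)$ with the following property. Let $P$ be a non-degenerate $m\times n$ transportation polytope with $m,n\ge3$, and let $1\le k\le\varepsilon d$, where $d=(m-1)(n-1)$. Let $s_1,t_1,\dots,s_k,t_k$ be vertices such that the sets $\{s_i,t_i\}$ are pairwise disjoint and $s_1\ne t_1$. Then the vertex set of $\Gamma$ can be partitioned into paths $Q_1,\dots,Q_k$, where $Q_i$ runs from $s_i$ to $t_i$.*

We allow $s_i=t_i$ for $i\ge2$, in which case $Q_i$ is a single vertex.

**Corollary 4.2.** *Let $m,n\ge3$ and $d\ge1/\varepsilon$. Then:*

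(a) *$\Gamma$ has a Hamilton cycle through any given edge. In particular, Conjecture 1.1 holds for all but finitely many sizes with $m,n\ge3$.*

(b) *After deleting any set of at most $\varepsilon d-1$ vertices, any two remaining vertices are the ends of a Hamilton path.*

(c) *Any list of at most $\varepsilon d$ distinct vertices occurs, in the given cyclic order, on a Hamilton cycle.*

*Proof.* For (a), take $k=1$ and let $s_1t_1$ be the edge. For (b), let the deleted vertices be the $s_i=t_i$ with $i\ge2$. For (c), given $v_1,\dots,v_k$, choose distinct neighbours $s_i$ of $v_i$ outside the list, and put $t_i=v_{i+1}$, with indices modulo $k$. ∎

**Remark 4.3.** (a) Theorem 4.1 fails for $k=d+1$ whenever $\Gamma$ is not complete, since we can delete all neighbours of $s_1$. So the linear order in $d$ is optimal.

(b) The hypothesis $m,n\ge3$ is needed. Take two sources of supply $(3n-1)/2$, one sink of demand $2n$, and $n-1$ sinks of demand $1$. Then $P$ is the cube $[0,1]^{n-1}$. Its graph is bipartite, so Theorem 4.1 fails for $k=1$ when $n\ge3$.

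### 4.2 Questions for future work

**Question 4.4.** Is $\Gamma$ Hamilton-connected for all $m,n\ge3$?

**Question 4.5.** Is every degenerate transportation polytope of dimension at least two Hamiltonian?

Degenerate polytopes need not have regular graphs, and regularity is essential in Section 5.4.

## 5 Proof of Theorem 4.1

Section 5.1 proves the geometric statement about cuts. Section 5.2 constructs the reservoir and the hubs, Section 5.3 joins the hubs together, and Sections 5.4–5.5 build the paths.

By transposing we may assume $3\le m\le n$. Fix the following absolute constants, in this order:
$$c=\tfrac12\,1200^{-M_4},\qquad q=\frac{2000}c,\qquad M=M_{15q},\qquad\zeta=\frac1{2M^2\,600^M},\qquad K=\frac{200}\zeta,$$
$$\gamma=\frac c{32K},\qquad\ell=\frac{16}\zeta,\qquad\theta=\frac{23}{24\ell},\qquad\eta=\min\Big(\theta^2,\frac{c\gamma}4\Big).$$
Here $q$ and $\ell$ are even integers. We take $\varepsilon\le\eta/(4M+12)$.

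Since $n^2>d\ge1/\varepsilon$, by decreasing $\varepsilon$ we may assume that $n$ is as large as we wish compared with these constants. Then $d$ is large, and $m/d\le3/(2n-2)$ is small. We use this below without comment.

### 5.1 Cuts in rich sets

**Definition 5.1.** We call $(\Psi,F)$ a *standard pair* if either:

(i) $\Psi$ is a face of dimension at most $3$, and $F$ is the set of all arcs outside $\Psi$; or

(ii) $\Psi$ is an edge and, for some $g\in\Psi$, $F$ is the set of $f\notin\Psi$ such that $\Psi+f-g$ is not a free edge.

A set $R\subseteq V$ is *rich* if for every standard pair, at least $c|F|-\eta d$ arcs $f\in F$ satisfy $\Psi[f]\subseteq R$.

In case (i) this gives at least $cd/2$ such arcs. In particular, every vertex has at least $cd/2$ neighbours in $R$.

**Proposition 5.2.** *If $R$ is rich, then $\Gamma[R]$ is $\lceil cd/2\rceil$-connected.*

*Proof.* Let $|D|<cd/2$. For each face $\Psi$ of dimension at most $3$, some $\Psi[f]$ lies in $R\setminus D$. By Proposition 2.2(b), any two vertices of $R\setminus D$ in $\Psi$ are then joined in $\Gamma[R\setminus D]$.

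Given any $w,w'\in R\setminus D$, take a path $w=u_0,\dots,u_j=w'$ in $\Gamma$. Choose $w_i\in R\setminus D$ equal or adjacent to $u_i$, with $w_0=w$ and $w_j=w'$. Consecutive $w_i$ are at distance at most $3$, so they lie in a common face of dimension at most $3$. Hence they are joined in $\Gamma[R\setminus D]$. ∎

**Proposition 5.3.** *Let $R=S\sqcup A_1\sqcup\dots\sqcup A_p$ be rich, with $p\ge2$. Suppose $|A_i|\ge\sqrt d$ for all $i$, and no edge joins two different parts $A_i$. Then $|S|\ge Kp$.*

*Proof.* Suppose $|S|<Kp$. Fewer than $Kpd$ edges meet $S$, so more than $p/2$ of the parts send at most $2Kd$ edges to $S$. Fix such a part $A$. A *cut edge* will mean an edge from $A$ to $R\setminus A$. There are at most $2Kd$ cut edges, each has an end in $S$, and every cycle of $\Gamma[R]$ contains an even number of them.

*Step 1: choosing a cut edge.* Call a vertex *heavy* if it lies on at least $d^{3/4}$ cut edges. There are at most $4Kd^{1/4}$ heavy vertices, so both $A$ and $R\setminus A$ contain other vertices. By Proposition 5.2, there is a cut edge $e$ with neither end heavy.

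*Step 2: a family of cut edges.* Let $\Lambda$ be the set of $f\notin e$ with $e[f]\subseteq R$, so that $|\Lambda|\ge cd/2$. For $f\in\Lambda$ put
$$D(f)=\{g\in e:e+f-g\text{ is a cut edge}\}.$$
The polygon $e+f$ lies in $\Gamma[R]$ and contains the cut edge $e$. It therefore contains another, so $D(f)\ne\varnothing$.

Call $f,f'\in\Lambda$ *discordant* if all vertices of $e+f+f'$ lie in $R$ and $D(f)\ne D(f')$. Say $g\in D(f)\setminus D(f')$. The polygon $e+f+f'-g$ contains the cut edge $e+f-g$, and hence a second cut edge. This is not $e+f'-g$, so it contains both $f$ and $f'$. It therefore determines the pair $\{f,f'\}$. Thus there are at most $2Kd$ discordant pairs.

Let $\Lambda'$ consist of the $f\in\Lambda$ lying in fewer than $d^{3/4}$ discordant pairs. Then $|\Lambda\setminus\Lambda'|\le4Kd^{1/4}$. For distinct $f,f'\in\Lambda'$, at least $cd/2$ arcs $f''$ have $(e+f+f')[f'']\subseteq R$. Each lies in $\Lambda$, and the faces $e+f+f''$ and $e+f'+f''$ have all their vertices in $R$. Some such $f''$ is discordant with neither $f$ nor $f'$, so $D(f)=D(f'')=D(f')$.

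Choose $g$ in this common set and put $W=e-g$. Then $W+f$ is a cut edge for every $f\in\Lambda'$. If $W$ were a vertex it would be a heavy end of $e$, so it is not a vertex. Both ends of $W+f$ therefore lie in $e[f]$. Let $w_f$ be the end in $S$. The vertices $w_f$, for $f\in\Lambda'$, are distinct.

*Step 3: two types of part.* Let $F$ be the set of $f\notin e$ for which $W+f$ is a free edge, and let $F'$ be the set of other arcs outside $e$. Then $(e,F')$ is a standard pair, and $|F|+|F'|=d-1$.

(I) Suppose $|F'|\ge\gamma d$. By richness,
$$|\Lambda'\cap F'|\ge c\gamma d-\eta d-4Kd^{1/4}\ge c\gamma d/2.$$
So at least $c\gamma d/2$ vertices of $S$ are joined to $A$ by core edges.

(II) Suppose $|F'|<\gamma d$, and apply Proposition 2.5. For all but at most $\gamma d+m$ arcs $f\in\Lambda'$, the edge $W+f$ is free and $w_f$ lies on at most $\gamma d+m+2\le2\gamma d$ free edges. So at least $cd/4$ vertices of $S$ are joined to $A$ by a free edge and lie on at most $2\gamma d$ free edges in all.

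*Step 4: counting.* A vertex lies in fewer than $2m$ core cliques, and a clique meets at most one part. So the number of parts of type (I) is at most
$$\frac{2m|S|}{c\gamma d/2}\le\frac{4Km}{c\gamma d}\,p\le\frac p4.$$
The number of type (II) is at most
$$\frac{2\gamma d\,|S|}{cd/4}\le\frac{8\gamma K}c\,p=\frac p4.$$
But more than $p/2$ parts have one of the two types, a contradiction. ∎

### 5.2 The reservoir and the hubs

Write $X=\{s_1,t_1,\dots,s_k,t_k\}$. We first list the data to be constructed.

**Definition 5.4.** A *scaffold* consists of the following.

(a) A set $R_0\subseteq V\setminus X$, called the *reservoir*.

(b) Two sets $R,R'$ and a family of faces of dimension $15q$, called *hubs*. These lie in $R_0$ and are pairwise vertex-disjoint. Each hub has $3q$ distinct marked vertices, called *terminals*, with $q$ of each of the types $1,2,3$. Write $Z_i$ for the set of all terminals of type $i$.

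(c) A partition of $V\setminus(R_0\cup X)$ into *segments*. A segment is an oriented edge, running from its *entry* to its *exit*, or a single vertex, which is both entry and exit. We add one *virtual segment*, a formal edge with entry $t_1$ and exit $s_1$. Every segment has a *layer* in $\{1,\dots,\ell\}$.

(d) For each $r\in R_0$, a non-virtual edge segment $a_rb_r$ with both ends adjacent to $r$. Different $r$ have different segments.

We require:

(i) $R$ and $R'$ are rich.

(ii) Every vertex of $\Gamma$ has between $\zeta d/4$ and $2\zeta d$ neighbours in each $Z_i$.

(iii) For each layer, every vertex of $\Gamma$ has between $(\theta-\eta)d$ and $(\theta+\eta)d$ neighbours which are entries of that layer, and likewise for exits.

**Proposition 5.5.** *A scaffold exists.*

*Proof.* We define an $M$-local system, ignoring $X$ until the last step.

*Links.* A *link* $U$ of weight $\omega_U$ is one of the following:

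- an ordered triple $(a,r,b)$ of distinct vertices in a pivot clique of size $s\ge3$, with weight $1/(s-2)$;
- an ordered pair $(a,b)$ forming a pivot clique of size $2$, with weight $2$.

Let $d_3(v)$ be the number of edges at $v$ in pivot cliques of size at least $3$. Since $m\ge3$ and $n$ is large,
$$d_3(v)\ge d-(m+n-1)\ge d/3.\tag{5.1}$$
The triples with $v$ in a given position have total weight $d_3(v)$. The pairs with $v$ in a given position have total weight $2(d-d_3(v))$.

Activate each link $U$ independently with probability $\omega_U/(24d)$. These probabilities sum to at most $1/6$ at each vertex. So the probability $\pi_U$ that no other active link meets $U$ is at least $1/2$. Give each active link a coin which succeeds with probability $1/(2\pi_U)$, an equalizing coin flip as in [15]. *Keep* $U$ if it is active, its coin succeeds, and no other active link meets it. Kept links are disjoint, and $U$ is kept with probability exactly $\omega_U/(48d)$.

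Let $R_0$ be the set of middle vertices of kept triples. The segments are the edges $ab$ of the kept links, and the vertices in no kept link. This gives Definition 5.4(d). A vertex $v$ fails to be an entry with probability
$$\frac{2d_3(v)+2(d-d_3(v))}{48d}=\frac1{24},$$
and likewise for exits. Give each vertex an independent uniform label in $\{1,\dots,\ell\}$, and let the layer of a segment be the label of its entry. Then $v$ is an entry of a given layer with probability $\theta$, and an exit of that layer with the same probability.

We claim that
$$\mathbb P(B\subseteq R_0)\ge600^{-|B|}\qquad\text{whenever }|B|\le M.\tag{5.2}$$
Choose pairwise disjoint triples $U_v$ with middle vertex $v$, successively for $v\in B$. At each step at most $3M$ vertices must be avoided, and each excludes triples of total weight at most $2$. By (5.1), the available weight is at least $d/4$.

For a fixed choice, the probability that no other link meeting the $U_v$ is active is at least $\mathrm e^{-|B|}$, using $1-x\ge\mathrm e^{-2x}$ for $0\le x\le\frac12$. So all the $U_v$ are kept with probability at least $\mathrm e^{-|B|}\prod_v\big(\omega_{U_v}/(48d)\big)$. Different choices give disjoint events. Summing gives at least $(192\mathrm e)^{-|B|}$, which proves (5.2).

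*Hubs.* A *frame* is a vertex $z$ with an ordered list of distinct arcs $f_1,\dots,f_{15q}\notin z$. Its face is $H=z+f_1+\dots+f_{15q}$. Its terminals of type $i$ are the $z^{f_j}$ with $(i-1)q<j\le iq$. Write $N_0=d(d-1)\cdots(d-15q+1)$.

Activate each frame, independently of everything else, with probability
$$\frac{\zeta}{qN_0\,\mathbb P(V(H)\subseteq R_0)}.$$
A vertex lies in the faces of at most $MN_0$ frames. By (5.2), the activation probabilities at a vertex sum to at most $\zeta M600^M=1/(2M)$.

An active frame becomes a hub if $V(H)\subseteq R_0$ and $H$ meets the face of no other active frame. By independence, a given frame becomes a hub with probability between $\zeta/(2qN_0)$ and $\zeta/(qN_0)$. Each vertex $v$ is a terminal of type $i$ in exactly $qN_0$ frames. Hence
$$\zeta/2\le\mathbb P(v\in Z_i)\le\zeta.$$

Finally, give each vertex a fair coin, and use these to divide the vertices of $R_0$ outside the hubs into $R$ and $R'$. If $|B|\le M_4$, then with probability at least $1/2$ no active frame meets $B$. So (5.2) gives $\mathbb P(B\subseteq R)\ge c$, and the same for $R'$.

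*Concentration.* Take as pieces the links, the frames, and the single vertices, the last being always active and carrying the labels and fair coins. This is an $M$-local system. The role of a vertex $v$ in the construction is local at $\{v\}$. So the counts in Definition 5.4(i)–(iii) are tests, by Proposition 2.2, and there are at most $d^4$ at each vertex. Their means are at least $c|F|$ in (i), between $\zeta d/2$ and $\zeta d$ in (ii), and equal to $\theta d$ in (iii). By Proposition 3.4, we can fix an outcome with all of them within $d^{2/3}$ of their means.

*Removing $X$.* Discard every kept link meeting $X$. Its vertices outside $X$ become one-vertex segments, and leave $R_0$, $R$ and $R'$. Remove the vertices of $X$ from all sets and segments. Discard each hub no longer contained in $R_0$, and add the virtual segment in layer $1$.

At most $(M+3)|X|\le\eta d/2$ vertices have changed their role. The sets in each test are disjoint, so each count is now within $d^{2/3}+\eta d/2\le\eta d$ of its mean. This gives (i)–(iii). ∎

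Fix a scaffold for the rest of the proof.

### 5.3 Two spanning trees on the hubs

**Definition 5.6.** A *connector* is a path $t,w,t'$ or $t,w,w',t'$ in $\Gamma$, where $w,w'\in R$, and $t,t'\in Z_1$ lie in different hubs. We regard it as an edge between these two hubs.

**Proposition 5.7.** *Partition the hubs into $p\ge2$ classes, and let $S\subseteq V$ with $|S|\le16p$. Then some connector avoiding $S$ joins two different classes.*

*Proof.* Suppose not. Let $S'$ consist of $S\cap R$ and the vertices of $R$ whose neighbours in $Z_1$ all lie in $S$. By Definition 5.4(ii),
$$|S'|\le|S|+\frac{d|S|}{\zeta d/4}\le\frac{80p}\zeta.\tag{5.3}$$
Each $w\in R\setminus S'$ has a neighbour in $Z_1\setminus S$. By our supposition all such neighbours lie in one class, which we call the *colour* of $w$. For the same reason, adjacent vertices of $R\setminus S'$ have the same colour.

Call $t\in Z_1$ *lost* if $t\in S$, or if $t$ has at least $cd/4$ neighbours in $S'$. By Definition 5.4(ii) and (5.3), the number of lost terminals is at most
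$$16p+\frac{2\zeta d\,|S'|}{cd/4}\le\frac{656p}c<\frac{qp}3.$$
Each class contains at least $q$ vertices of $Z_1$. So the number $p'$ of classes with a terminal of type $1$ which is not lost satisfies $p'>2p/3$. In particular $p'\ge2$.

Such a terminal has at least $cd/4\ge\sqrt d$ neighbours in $R\setminus S'$, all with the colour of its class. Let $A_1,\dots,A_{p'}$ be these colour classes, adding the vertices of any other colours to $A_1$. Proposition 5.3 gives $|S'|\ge Kp'>133p/\zeta$, contradicting (5.3). ∎

**Corollary 5.8.** *There are two families $\mathcal T_1,\mathcal T_2$ of connectors, each forming a spanning tree on the hubs, such that all the connectors in the two families are pairwise vertex-disjoint.*

*Proof.* The multigraph of connectors is connected, by Proposition 5.7 with $S=\varnothing$. Take the direct sum of two copies of its cycle matroid, and assign to each element the vertex set of its connector.

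Let $F_1\sqcup F_2$ be a set of elements, where $F_i$ has $p_i$ components on the hubs, and say $p_1\ge p_2$. Its corank is $h=p_1+p_2-2$. If $h\ge1$, then $p_1\ge2$ and $8h\le16p_1$. So Proposition 5.7, applied to the components of $F_1$, verifies the hypothesis of Proposition 3.2. ∎

### 5.4 Covering the segments

**Proposition 5.9.** *There is a family $\mathcal L$ of vertex-disjoint paths from $Z_2$ to $Z_3$, in $\Gamma$ with the virtual edge added, whose interiors are concatenations of segments and which together traverse every segment.*

*Proof.* Form a bipartite graph with the exits and $Z_2$ on the left, and the entries and $Z_3$ on the right. A one-vertex segment appears on both sides. Use the edges of $\Gamma$ of the following kinds:

- from an exit of layer $i$ to an entry of layer $i+1$;
- from an exit to $Z_3$;
- from $Z_2$ to an entry.

Give each edge of the first kind weight $1/((\theta+\eta)d)$. By Definition 5.4(iii), each exit outside layer $\ell$ has total weight between $1-2\eta/\theta$ and $1$. Raise the total at every exit to $1$ by sharing the deficit equally among its edges to $Z_3$. By Definition 5.4(ii)–(iii), a vertex of $Z_3$ receives weight at most
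$$\frac{(\theta+\eta)d+2\eta d/\theta}{\zeta d/4}\le\frac{16\theta}\zeta\le1.$$
Treat the entries and $Z_2$ in the same way.

We now have a fractional matching with weight $1$ at every entry and exit. As the graph is bipartite, this is a convex combination of matchings, each of which must cover all entries and exits. Take the union of one of them with the segments. Layers increase along its components, so it has no cycles. Its components are the required paths. ∎

### 5.5 Completing the paths

We first construct $Q_2,\dots,Q_k$. If $s_i=t_i$, take $Q_i$ to be this vertex. For the other $i\ge2$, choose neighbours of $s_i$ and $t_i$ in $R'$, all distinct. This is possible as $2k\le cd/2$. Since also $10k\le cd/2$, Proposition 5.2 and Theorem 3.1(b) join these neighbours in pairs by disjoint paths in $\Gamma[R']$. This gives disjoint paths $Q_2,\dots,Q_k$ with interiors in $R'$.

Now regard the paths in $\mathcal L\cup\mathcal T_1$ as the edges of a multigraph on the hubs, with loops allowed. It is connected, as it contains $\mathcal T_1$. An even number of hubs have odd degree. Pair them up, and let $\mathcal J$ be the symmetric difference of the paths in the tree $\mathcal T_2$ joining these pairs. Then $\mathcal L\cup\mathcal T_1\cup\mathcal J$ is connected with all degrees even, so it has an Euler tour.

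The paths of $\mathcal L\cup\mathcal T_1\cup\mathcal J$ are pairwise vertex-disjoint, and meet the hubs only at their ends. At each hub, the tour divides at most $3q$ distinct terminals into pairs. The hub has dimension $15q$, so by Theorem 3.1 these pairs can be joined by disjoint paths within it.

Doing this at every hub turns the tour into a single cycle $C$, in $\Gamma$ with the virtual edge added. The cycle traverses every segment. It avoids $R'$ and $X\setminus\{s_1,t_1\}$, so it is disjoint from $Q_2,\dots,Q_k$.

Every vertex $r$ outside $C\cup Q_2\cup\dots\cup Q_k$ lies in $R_0$. Replace the edge $a_rb_r$ of $C$ by the path $a_r,r,b_r$. Different $r$ use different edges, so all these replacements can be made at once. Deleting the virtual edge leaves a path $Q_1$ from $s_1$ to $t_1$, and $Q_1,\dots,Q_k$ partition $V$. This proves Theorem 4.1. ∎

## References

[1] Aharoni R., Berger E., The intersection of a matroid and a simplicial complex, *Trans. Amer. Math. Soc.* **358** (2006), 4895–4917.

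[2] Alon N., Spencer J.H., *The probabilistic method*, 4th ed., Wiley, 2016.

[3] Balinski M.L., On the graph structure of convex polyhedra in $n$-space, *Pacific J. Math.* **11** (1961), 431–434.

[4] Balinski M.L., Russakoff A., On the assignment polytope, *SIAM Rev.* **16** (1974), 516–525.

[5] Bauer D., Broersma H.J., Veldman H.J., Not every 2-tough graph is Hamiltonian, *Discrete Appl. Math.* **99** (2000), 317–321.

[6] Borgwardt S., De Loera J.A., Finhold E., The diameters of network-flow polytopes satisfy the Hirsch conjecture, arXiv:1603.00325.

[7] Boucheron S., Bousquet O., Lugosi G., Massart P., Moment inequalities for functions of independent random variables, *Ann. Probab.* **33** (2005), 514–560.

[8] De Loera J.A., Kim E.D., Combinatorics and geometry of transportation polytopes: an update, arXiv:1307.0124.

[9] De Loera J.A., Kim E.D., Onn S., Santos F., Graphs of transportation polytopes, *J. Combin. Theory Ser. A* **116** (2009), 1306–1325, arXiv:0709.2189.

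[10] Erdős P., Gyárfás A., Pyber L., Vertex coverings by monochromatic cycles and trees, *J. Combin. Theory Ser. B* **51** (1991), 90–95.

[11] Ferber A., Fox J., Jain V., Towards the linear arboricity conjecture, *J. Combin. Theory Ser. B* **142** (2020), 56–79.

[12] Haxell P.E., A condition for matchability in hypergraphs, *Graphs Combin.* **11** (1995), 245–248.

[13] Jaeger F., A note on sub-Eulerian graphs, *J. Graph Theory* **3** (1979), 91–93.

[14] Kim E.D., Geometric combinatorics of transportation polytopes and the behavior of the simplex method, Ph.D. thesis, arXiv:1006.2416.

[15] Molloy M., Reed B., *Graph colouring and the probabilistic method*, Springer, 2002.

[16] Naddef D.J., Pulleyblank W.R., Hamiltonicity in (0-1)-polyhedra, *J. Combin. Theory Ser. B* **37** (1984), 41–52.

[17] Pineda-Villavicencio G., Connectivity, toughness, and hamiltonicity of simplicial polytopes, arXiv:2610.12836.

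[18] Rödl V., Ruciński A., Szemerédi E., A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* **15** (2006), 229–251.

[19] Thomas R., Wollan P., An improved linear edge bound for graph linkages, *European J. Combin.* **26** (2005), 309–324.

[20] A proof of Chvátal's toughness conjecture and cycles of consecutive lengths, preprint, arXiv:2612.22466.
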